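# The Bipartisan Set May Contain Alternatives of Probability $n^{-n/4+o(n)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every tournament has a unique equilibrium distribution, whose support is the bipartisan set. We show that the smallest positive probability such a distribution can assign in a tournament of order $n$ is $n^{-n/4}e^{o(n)}$. More generally, every reduced fraction $a/b\le 1/3$ with $a$ and $b$ odd and positive is an equilibrium probability in a tournament of order $(4+o(1))\log b/\log\log b$, and this order is asymptotically optimal for every numerator.

## 1 Introduction

In the game associated with a tournament, two players simultaneously name an alternative, and the player whose alternative dominates the other wins. This generalization of rock-paper-scissors has a unique equilibrium (Laffond et al., 1993; Fisher and Ryan, 1995a). In social choice theory, the equilibrium is the maximal lottery of the unweighted majority relation (Fishburn, 1984). Its support, the bipartisan set, is one of the central tournament solutions (see Laslier, 1997).

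Which probabilities can this equilibrium assign, and how many alternatives does it take to produce them? Apart from $0$ and $1$, a probability is at most $1/3$ and has odd numerator and denominator. Fisher and Ryan (1995b) devoted a paper to these probabilities, and in particular to how small they can be. Determinant estimates give lower bounds of the form $n^{-O(n)}$ for tournaments of order $n$. For example, Brill et al. (2016) use the bound $n^{-n}$ in their study of possible and necessary bipartisan winners, and Hadamard's inequality for Pfaffians gives $n^{-(n+3)/4}$. By contrast, the constructions known to us yield only exponentially small probabilities. Nested three-cycles, for instance, give $3^{-(n-1)/2}$ (see Maimon, 2025).[^1]

For matrices without any symmetry, the corresponding question concerns the anti-Hadamard matrices of Graham and Sloane (1984). Building on work of Håstad (1994), Alon and Vũ (1997) constructed $\pm1$ matrices whose inverses have entries of size $n^{(1/2-o(1))n}$. Their matrices are not skew-symmetric, and we do not use them.

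In this paper, we close the gap for tournaments by showing that the Pfaffian bound is tight up to a subexponential factor. In fact, up to this factor, the three constraints above (size, parity, and the bound on the denominator) describe all probabilities that occur. As a consequence, writing down the denominator of a single equilibrium probability takes $(1/4+o(1))\,n\log_2 n$ bits in the worst case.

## 2 Preliminaries

A *tournament* $T=(A,\succ)$ consists of a finite set $A$ of alternatives and a relation $\succ$ that orients every pair of distinct alternatives. Its *order* is $|A|$. Its *skew-adjacency matrix* $M_T$ has entry $M_T(x,y)=1$ if $x\succ y$, entry $-1$ if $y\succ x$, and zero diagonal. We call matrices of this form *sign matrices*. There is exactly one probability distribution $p_T$ on $A$ with
$$\sum_{x\in A}p_T(x)M_T(x,y)\ge 0\qquad\text{for all }y\in A$$
(Laffond et al., 1993; Fisher and Ryan, 1995a). The *bipartisan set* $\mathit{BP}(T)$ is the support of $p_T$. A fraction $a/b$ is *admissible* if $a$ and $b$ are coprime, positive, odd integers with $3a\le b$.

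The following standard facts underlie the two papers just cited. Call a skew-symmetric integer matrix *odd* if all its off-diagonal entries are odd. Modulo $2$, such a matrix is $J+I$, where $J$ is the all-ones matrix.

- If its order is even, then $(J+I)^2\equiv I \pmod 2$, so its determinant is odd.
- If its order is odd, then its kernel is one-dimensional and is spanned by a *primitive* vector $z$, i.e., an integer vector with coprime entries. All entries of $z$ are odd, because the kernel of $J+I$ modulo $2$ is spanned by the all-ones vector.

Negating a row of a sign matrix together with the corresponding column gives another sign matrix and negates one entry of $z$. We can therefore make $z$ positive. A positive vector $w$ with $M_Tw=0$ is called a *balanced weighting* of $T$. By uniqueness, $p_T$ is proportional to any balanced weighting.

The Pfaffian of a skew-symmetric matrix $M$ of even order $m$ satisfies $\operatorname{Pf}(M)^2=\det M$. Each of its monomials is a product of $m/2$ distinct entries above the diagonal. For sign matrices, Hadamard's inequality gives
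$$|\operatorname{Pf}(M)|\le (m-1)^{m/4}.\tag{1}$$
In odd order, the Pfaffians of the submatrices obtained by deleting one index form, up to signs, a vector in the kernel.

We also use three classical results.

- **Paley matrices** (Paley, 1933). For every prime $q\equiv3\pmod 4$, there is a sign matrix $S$ of order $q+1$ with $SS^\top=qI$. It attains (1).
- **Skew normal form** (Newman, 1972, Ch. IV). Let $M$ be a nonsingular skew-symmetric integer matrix of order $m$. Then $\mathbb Z^m$ has a basis $u_1,v_1,\dots,u_{m/2},v_{m/2}$, and there are positive integers $d_1\mid d_2\mid\dots\mid d_{m/2}$, such that $u_i^\top Mu_j=v_i^\top Mv_j=0$ and $u_i^\top Mv_j=\delta_{ij}d_j$. The product of the $d_j$ is $|\operatorname{Pf}(M)|$.
- **Primes in progressions** (Davenport, 2000, Ch. 20). For some $c>0$, the sum of $\ln q$ over the primes $q\le x$ with $q\equiv 3\pmod 4$ is $x/2+O(xe^{-c\sqrt{\ln x}})$.

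## 3 The Result

We first outline the construction. The proof does not depend on this paragraph. Paley matrices have the largest possible Pfaffians, but they are perfectly conditioned: the factors $d_j$ are numerous and small. After a few arcs are reversed at random, the Pfaffian is still large, but only about $\sqrt m\log m$ of the factors differ from $1$. A small outer layer of new alternatives can then connect these factors in series, so that their product appears in the inverse matrix. This yields a tournament whose equilibrium has a huge denominator. Finally, every integer of comparable size is a combination of the equilibrium weights with small coefficients. Logarithmically many further alternatives can evaluate such combinations and produce any desired fraction.

Part (a) of the theorem collects the known constraints, and we prove it for completeness. Part (b) is new.

**Theorem.**

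*(a) Let $T$ be a tournament of order $n$ and let $0<p_T(x)<1$. Then $p_T(x)$ is an admissible fraction with denominator at most $n^{(n+3)/4}$.*

*(b) There is a function $\delta(n)=o(n)$ such that every admissible fraction with denominator at most $n^{n/4}e^{-\delta(n)}$ equals $p_T(x)$ for some tournament $T$ of order $n$ and some alternative $x$. For infinitely many $n$, one can take $\delta(n)=O(\sqrt n\log^3 n)$.*

*Proof.* We begin with (a). Let $M$ be the restriction of $M_T$ to $\mathit{BP}(T)$, let $s\ge2$ be its order, and let $p$ be the restriction of $p_T$. The entries of $p^\top M$ are nonnegative and $p^\top Mp=0$, so $Mp=0$. Hence $s$ is odd and $p=z/\sigma$, where $z$ is the positive primitive kernel vector and $\sigma$ is the sum of its entries. Both $z_x$ and $\sigma$ are odd. The vector of signed Pfaffians is a nonzero integer multiple of $z$, so (1) gives
$$\sigma\le s(s-2)^{(s-1)/4}\le n^{(n+3)/4}.$$

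Let $X$ and $Y$ be the sets of alternatives in $\mathit{BP}(T)$ that dominate $x$ and that are dominated by $x$, respectively. Since $(Mp)_x=0$, we have $p(X)=p(Y)=(1-p(x))/2>0$. By skew-symmetry,
$$0=\sum_{y\in X}p(y)(Mp)_y\ \ge\ p(X)\bigl(p(x)-p(Y)\bigr).$$
Thus $p(x)\le 1/3$.

We prove (b) in six steps. Throughout, $q\equiv3\pmod4$ is a sufficiently large prime and $m=q+1$.

**Step 1: A core with a large Pfaffian and small coranks.** Let $t=\lceil10\sqrt m\ln m\rceil$. We claim that there is a sign matrix $M$ of order $m$ that has corank less than $t$ modulo every prime and satisfies
$$D:=|\operatorname{Pf}(M)|\ \ge\ \tfrac12e^{-2\sqrt m}q^{m/4}.\tag{2}$$

Let $\varepsilon=m^{-1/2}$. Obtain $M$ from the Paley matrix $S$ by reversing each arc independently with probability $\varepsilon$. The ratio $\operatorname{Pf}(M)/\operatorname{Pf}(S)$ is at most $1$ by (1), and its expectation is $\mu=(1-2\varepsilon)^{m/2}\ge e^{-2\sqrt m}$. It is therefore at least $\mu/2$ with probability at least $\mu/2$. So (2) holds with probability at least $\frac12e^{-2\sqrt m}$.

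Suppose that $M$ has corank at least $t$ modulo a prime $\ell$. Then $\ell^t$ divides $\det M$, which is odd and at most $m^{m/2}$. Hence $\ell$ is odd and $\ell\le m^{m/(2t)}\le e^{\sqrt m/20}$.

Fix such a prime. If the corank is $\kappa$, then $M$ has a principal submatrix of order $m-\kappa$ that is nonsingular modulo $\ell$, and the Schur complement of this submatrix vanishes modulo $\ell$. The orientations of the $\binom\kappa2$ arcs among the other $\kappa$ indices are then determined by the remaining arcs. Each arc takes a prescribed orientation with probability at most $1-\varepsilon$. The probability of corank at least $t$ modulo $\ell$ is thus at most
$$\sum_{\kappa\ge t}m^\kappa(1-\varepsilon)^{\kappa(\kappa-1)/2}\ \le\ \sum_{\kappa\ge t}\bigl(me^{-\varepsilon(t-1)/2}\bigr)^\kappa\ \le\ \sum_{\kappa\ge t}m^{-3\kappa}\ \le\ 2m^{-3t}.$$
Summing over $\ell$ gives at most $2e^{\sqrt m/20}m^{-3t}<\frac12e^{-2\sqrt m}$. This proves the claim, and we fix such a matrix $M$.

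**Step 2: Connecting the factors in series.** Consider the skew normal form of $M$. Its corank modulo a prime $\ell$ is twice the number of $d_j$ divisible by $\ell$. A prime factor of the first $d_j>1$ divides all later ones. The number $r$ of indices with $d_j>1$ therefore satisfies $2\le 2r<t\le m$. Renumber these indices as $1,\dots,r$, so that $d_1\cdots d_r=D$.

The inner product of $Mu_j$ or $Mv_j$ with any vector of the basis is a multiple of $d_j$. Hence $Mu_j/d_j$ and $Mv_j/d_j$ are integer vectors. Let $g_j,h_j\in[0,1)^m$ be the coordinatewise fractional parts of $u_j/d_j$ and $v_j/d_j$. Then $Mg_j$ and $Mh_j$ are integer vectors, and modulo $\mathbb Z$ we have
$$g_i^\top Mg_j\equiv h_i^\top Mh_j\equiv0,\qquad g_i^\top Mh_j\equiv\delta_{ij}/d_j.\tag{3}$$

Let $Z$ be the matrix with columns $g_1,h_1,\dots,g_r,h_r$. Let $K$ be the skew-symmetric tridiagonal matrix of order $2r$ with superdiagonal
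$$-1/d_1,\ 1,\ -1/d_2,\ 1,\ \dots,\ 1,\ -1/d_r,$$
and put
$$N=\begin{pmatrix}M&MZ\\ Z^\top M&Z^\top MZ+K\end{pmatrix}.$$
By (3), $N$ is a skew-symmetric integer matrix. Its entries have absolute value at most $m^2+1$. The Schur complement of $M$ in $N$ is $K$, and $\det K=D^{-2}$. Hence $\det N=1$, and the lower right block of $N^{-1}$ is $K^{-1}$.

Define $w\in\mathbb Q^{2r}$ by $w_1=1$, $w_{2j+1}=-w_{2j-1}/d_j$, and $w_{2j}=0$. Then $Kw=\pm D^{-1}e_{2r}$, where $e_i$ denotes the $i$th unit vector. It follows that $N^{-1}$ has an entry of absolute value $D$.

**Step 3: Making the matrix odd.** Let $M_0$ be any sign matrix of order $m+2r$ whose leading block is $M$. Over $\mathbb F_2$, both $N$ and $M_0$ define nondegenerate alternating forms. They agree on the span of $e_1,\dots,e_m$, on which they are also nondegenerate. The two orthogonal complements of this span are nondegenerate alternating spaces of the same dimension, so they are isometric.

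Consequently, there is a $0/1$ matrix $P$ with odd determinant and first columns $e_1,\dots,e_m$ such that $P^\top NP\equiv M_0\pmod 2$. The integer matrix $N'=P^\top NP$ is odd and has leading block $M$. Its entries have absolute value at most $(2m)^2(m^2+1)\le5m^4$. Since $N^{-1}=P(N')^{-1}P^\top$, the matrix $(N')^{-1}$ has an entry of absolute value at least $D/(4m^2)$.

**Step 4: Replacing large entries with new alternatives.** For vectors $x$ and $y$, write $x\wedge y=xy^\top-yx^\top$. A *term* is a matrix $\pm4\,u\wedge c$, where $u$ is a $0/1$ vector, $c$ is a nonnegative integer vector, and their supports are disjoint. The term has *level* $L$ if all entries of $c$ are less than $4^L$. It is *basic* if $c$ is a $0/1$ vector.

Let $M_1$ be the sign matrix congruent to $N'$ modulo $4$. Then
$$N'=M_1+\sum_{j=m+1}^{m+2r}4\,e_j\wedge c_j,$$
where $c_j$ is an integer vector supported on the indices less than $j$. Splitting each $c_j$ into its positive and negative parts, we see that $N'$ is a sign matrix plus at most $4r$ terms of level $O(\log m)$.

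We remove these terms using the transitive tournament on four alternatives. Its matrix and the inverse are
$$R=\begin{pmatrix}0&1&1&1\\-1&0&1&1\\-1&-1&0&1\\-1&-1&-1&0\end{pmatrix},\qquad R^{-1}=\begin{pmatrix}0&-1&1&-1\\1&0&-1&1\\-1&1&0&-1\\1&-1&1&0\end{pmatrix}.$$
Let $\alpha=(1,1,0,0)^\top$ and $\beta=(0,1,1,0)^\top$, and let $\mathbf 1$ denote an all-ones vector. Then $\alpha^\top R^{-1}\mathbf 1=\beta^\top R^{-1}\mathbf 1=0$ and $\alpha^\top R^{-1}\beta=-1$. For a skew-symmetric matrix $F$ and vectors $x,y$, define
$$E(F;x,y)=\begin{pmatrix}F&C\\-C^\top&R\end{pmatrix},\qquad C=\mathbf 1\mathbf 1^\top+x\alpha^\top+y\beta^\top.$$
The Schur complement of $R$ in this matrix is $F+CR^{-1}C^\top=F-x\wedge y$. If $F-x\wedge y$ is nonsingular, its inverse is therefore the leading block of $E(F;x,y)^{-1}$.

This gives two moves. In both, $F$ is a sign matrix of even order plus the terms that we are not currently treating. These terms are padded with zeros when indices are added. All matrices involved are odd and of even order, hence nonsingular.

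1. Every basic term can be written as $4\,c\wedge u$ for $0/1$ vectors $c,u$ with disjoint supports. Replace $F+4\,c\wedge u$ with $E(F;-2u,-2c)$. Because the supports are disjoint, all entries of $C$ are $\pm1$. So the term disappears, and no new term arises.
2. Replace $F\pm16\,u\wedge c$ with $E(F;\mp4u,4c)$. The result is $E(F;0,0)$ plus the basic term $\mp4\,u\wedge\alpha$ and the term $-4\,\beta\wedge c$, where $\alpha$ and $\beta$ are placed on the four new indices.

Each move adds four indices and keeps the old inverse as the leading block of the new inverse.

Given a term $\pm4\,u\wedge c$ of level $L\ge1$, write $c=c^{(1)}+c^{(2)}+c^{(3)}+4c'$, where the $c^{(i)}$ are $0/1$ vectors and $c'$ is nonnegative with entries less than $4^{L-1}$. We apply the second move to $\pm16\,u\wedge c'$, and then the first move to each of the four basic terms. At the cost of $20$ indices, this leaves a single term of level $L-1$. Terms of level $0$ are zero. After adding $O(r\log m)$ indices in total, we thus obtain a sign matrix $M_2$ of even order whose inverse has an entry of absolute value at least $D/(4m^2)$.

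Choose a $\pm1$ vector $\rho$ that matches the signs of the nonzero entries in the row of $M_2^{-1}$ containing this entry. Then
$$\begin{pmatrix}M_2&\rho\\-\rho^\top&0\end{pmatrix}\begin{pmatrix}-M_2^{-1}\rho\\1\end{pmatrix}=0.$$
The primitive kernel vector of this sign matrix is a nonzero integer multiple of the displayed vector. It therefore has an entry of absolute value at least $D/(4m^2)$. After making it positive, we obtain a tournament $T_0$ of odd order
$$k=m+O(\sqrt m\log^2m)$$
with a primitive balanced weighting $z$. By (2), its total weight $\sigma=\sum_xz_x$ satisfies
$$\sigma\ \ge\ \frac{D}{4m^2}\ \ge\ m^{m/4}e^{-3\sqrt m}.\tag{4}$$

**Step 5: Computing with pairs of alternatives.** Let $T$ be a tournament with balanced weighting $w$. Suppose that $y=\sum_x\rho_xw_x$ is positive, where all $\rho_x\in\{-1,1\}$. Add two alternatives $f$ and $f'$, each of weight $y$, with
$$M_T(f,x)=\rho_x,\qquad M_T(f',x)=-\rho_x,\qquad f'\succ f.$$
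Their contributions to each old row cancel, and both new rows evaluate to $y-y=0$. The extended weighting is therefore balanced. We call this operation *adding a pair of weight $y$*, so the total weight grows by $2y$.[^2] In later signed sums, an earlier pair of weight $y$ can contribute $2y$, $0$, or $-2y$, as we choose.

We need the following fact about $T_0$. For all integers $B$ and $U$,
$$k\sigma\le U\le(B-k)\sigma\quad\Longrightarrow\quad U=\langle c,z\rangle\ \text{ for some }c\in\{0,\dots,B\}^k.\tag{5}$$
The proof is by rounding, as in Babai (1986). Since $z$ is primitive, $U=\langle c^0,z\rangle$ for some integer vector $c^0$. The vector $c^0-(U/\sigma)\mathbf 1$ is orthogonal to $z$, so it is a real linear combination of the rows of $M_{T_0}$. Subtract from $c^0$ the integer combination obtained by rounding down the coefficients. The resulting integer vector $c$ still satisfies $\langle c,z\rangle=U$, and each of its entries is within $k$ of $U/\sigma$. This proves (5).

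We claim that the following two extensions are possible in every tournament obtained from $T_0$ by adding pairs.

> (i) For every odd $y$ with $0<y\le k^2\sigma$, we can add $O(\log k)$ pairs, one of which has weight $y$, while increasing the total weight by at most $k^3\sigma$.
>
> (ii) For every integer $Y$ with $5k\sigma\le Y\le k^5\sigma$, we can add $O(\log k)$ pairs that increase the total weight by exactly $2Y$.

Both use *chains*. Given $\chi_1,\dots,\chi_L\in\{0,1\}^k$ and $y_0\in\{0,\sigma\}$, let
$$y_j=2y_{j-1}+\sigma-2\langle\chi_j,z\rangle\qquad(1\le j\le L).$$
The number $\sigma-2\langle\chi_j,z\rangle$ is a signed sum of the weights in $T_0$. It is odd and has absolute value at most $\sigma$. Hence $y_1,\dots,y_L$ are nonzero. We can thus add a pair of weight $y_0$ (if $y_0\neq0$), followed by pairs of weights $|y_1|,\dots,|y_L|$.

For (i), take $y_0=0$ and the least $L$ with $2^L\ge(k+1)^2$. Then
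$$y_L=(2^L-1)\sigma-2\langle c,z\rangle,\qquad c=\sum_{j=1}^L2^{L-j}\chi_j,$$
and $c$ can be any vector in $\{0,\dots,2^L-1\}^k$. Applying (5) with $B=2^L-1$ and $U=(B\sigma-y)/2$, we can arrange that $y_L=y$. Since $|y_j|<2^j\sigma$, the total weight grows by less than $2^{L+2}\sigma\le k^3\sigma$.

For (ii), take $L=\lceil5\log_2k\rceil$ and $y_0=\sigma$. By induction, $y_j\ge\sigma$ for all $j$, and
$$\sum_{j=0}^Ly_j=(2^{L+2}-L-3)\sigma-2\sum_{j=1}^L(2^{L-j+1}-1)\langle\chi_j,z\rangle.$$
Put $B_i=2\sum_{j=1}^i(2^j-1)=2^{i+2}-2i-4$. Since $2^{i+1}-1\le B_i+1$ for all $i\ge0$, induction shows that every integer from $0$ to $B_L$ has the form $\sum_{j=1}^L\eta_j(2^j-1)$ with $\eta_j\in\{0,1,2\}$.

Using two chains, we can therefore make the weights of the new pairs sum to
$$2\bigl((B_L+L+1)\sigma-\langle c,z\rangle\bigr)$$
for any $c\in\{0,\dots,B_L\}^k$. By (5), this covers all even integers from $2(k+L+1)\sigma$ to $2(B_L+L+1-k)\sigma$. In particular, it covers all even integers from $4k\sigma$ to $k^5\sigma$. If $Y$ is odd, we first add a pair of weight $\sigma$ and then treat $Y-\sigma$. This proves (ii).

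**Step 6: Producing a given fraction.** Let $a/b$ be admissible with $b\le\sigma$. Let $\lambda$ be the least odd integer with $\lambda b\ge k^4\sigma$, so that $\lambda b\le2k^4\sigma$. Put
$$\tau=\lambda(b-2a),\qquad\theta=\lambda(b-3a)/2.$$
Then $\tau$ is odd, $\theta$ is a nonnegative integer, and $\tau-\theta=\lambda(b-a)/2\ge k^4\sigma/3$.

First, we create a set $G$ of alternatives with total weight $\theta$. We use (i) to obtain an alternative of weight $1$ and distinguish three cases.

- If $\theta=0$, let $G$ be empty.
- If $0<\theta<10k\sigma$, use (i) again to obtain an alternative whose weight is the odd number among $\theta$ and $\theta-1$. Put it into $G$, and include the alternative of weight $1$ if $\theta$ is even.
- If $\theta\ge10k\sigma$, use (ii) with $Y=\lfloor\theta/2\rfloor$. Put all alternatives added by (ii) into $G$, and include the alternative of weight $1$ if $\theta$ is odd.

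In each case, the alternatives outside $G$ have total weight at most $\sigma+2k^3\sigma\le3k^3\sigma$.

The current total weight $W$ is odd. Hence $\tau-W$ is even, and
$$10k\sigma\ \le\ k^4\sigma/3-3k^3\sigma\ \le\ \tau-W\ \le\ 2k^4\sigma.$$
By (ii), we can raise the total weight to exactly $\tau$. Assigning minus signs to $G$ and plus signs to all other alternatives now gives the signed sum $\tau-2\theta=\lambda a$. We add a final pair of this weight. The total weight becomes $\tau+2\lambda a=\lambda b$, so both members of the final pair have equilibrium probability $a/b$.

Altogether, we have added $O(\log k)$ alternatives to $T_0$. By (4), there is thus an absolute constant $\gamma$ such that every admissible fraction with denominator at most $m^{m/4}e^{-3\sqrt m}$ occurs in a tournament of order at most $m+\gamma\sqrt m\ln^2m$. Appending an alternative that is dominated by all others does not change the equilibrium, so the fraction also occurs in every larger order.

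Given a large $n$, choose the largest prime $q\equiv3\pmod4$ such that $m=q+1$ satisfies $m+\gamma\sqrt m\ln^2m\le n$. By the estimate for primes in progressions, $n-m=o(n/\log n)$. We may therefore take
$$\delta(n)=\tfrac n4\ln n-\tfrac m4\ln m+3\sqrt m=O\bigl((n-m)\log n+\sqrt n\bigr)=o(n).$$
For the infinitely many orders of the form $n=\lceil m+\gamma\sqrt m\ln^2m\rceil$, this is $O(\sqrt n\log^3n)$. For the finitely many small $n$, we choose $\delta(n)$ so large that the statement is vacuous. $\qquad\blacksquare$

Taking $a=1$ shows that the smallest positive equilibrium probability in tournaments of order $n$ is $n^{-n/4}e^{o(n)}$. Solving both parts of the theorem for $n$ shows that the smallest tournament in which an admissible fraction $a/b$ occurs has order
$$(4+o(1))\frac{\log b}{\log\log b}\qquad\text{as }b\to\infty,$$
uniformly in $a$. Thus a probability just below $1/3$ is asymptotically no harder to produce than a tiny one with the same denominator.

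The theorem also determines how narrowly an alternative can miss the bipartisan set. The expected payoff of $p_T$ against an alternative outside $\mathit{BP}(T)$ is a signed sum of an odd number of odd weights, divided by their total. It is therefore at least $n^{-(n+3)/4}$. Conversely, suppose that $p_T(x)=1/b$. Add an alternative that is dominated by $x$ and otherwise behaves like $x$. The equilibrium is unchanged, and its payoff against the new alternative is exactly $1/b$. So the smallest margin of exclusion is $n^{-n/4}e^{o(n)}$ as well.

Our argument does not determine the factor $e^{o(n)}$, and we do not know whether it can be replaced with a polynomial. Since Step 1 is probabilistic, an explicit family of tournaments attaining the bound would also be of interest. Another open question is how small the probabilities can be when the tournament is the majority relation of a fixed number of voters.

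[^1]: Thananopavarn (2024) tabulates the tournaments of order at most $7$ whose equilibrium has full support.

[^2]: Growing such tournaments two alternatives at a time is a standard device, and we claim no novelty for it. The same goes for the union bound on coranks in Step 1, which is common in the theory of random matrices over finite fields.
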